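\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\Id{\mathrm{Id}}
\def\1{\mathbf{1}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title[Palais--Smale sequences for the Schr\"odinger-Poisson-Slater problem]{Boundedness of Palais--Smale sequences for the Schr\"odinger-Poisson-Slater problem above the quadratic exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the system in $\R^3$
\[
-\e^2\Delta u+V(x)u+\phi u=|u|^{p-1}u,\qquad -\Delta\phi=u^2,
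\]
for $p\in(2,3)$, the range in which the boundedness of Palais--Smale sequences has been an open problem. We prove that every Palais--Smale sequence of the functional associated with positive solutions is bounded. No symmetry is assumed, $\e>0$ is arbitrary, and $V$ may be any positive bounded perturbation of a constant that lies in some $L^\gamma$, $\gamma<\infty$. For sign-changing functions we obtain the same result if $p<7/3$, and the boundedness of Cerami sequences for all $p>2$. The exponent $2$ cannot be lowered.
\end{abstract}

\maketitle

\section{Introduction and main results}

The Schr\"odinger-Poisson-Slater problem
\begin{equation}\label{SPS}
-\e^2\Delta u+V(x)u+\phi_u u=|u|^{p-1}u\ \text{ in }\R^3,\qquad \phi_u=\frac1{4\pi|x|}\star u^2,
\end{equation}
with $1<p<5$, comes from local approximations of the Hartree-Fock exchange term \cite{Slater,Mauser}. It also describes a charged wave coupled to its own electrostatic field \cite{BF}. Its solutions are the critical points in $H^1(\R^3)$ of
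\[
I(u)=\frac12\int\big(\e^2|\nabla u|^2+Vu^2\big)+\frac14\int\phi_uu^2-\frac1{p+1}\int|u|^{p+1}.
\]
The positive solutions are the nonzero critical points of the functional $I^+$ in which $|u|^{p+1}$ is replaced by $u_+^{p+1}$.

The Coulomb repulsion can keep large configurations in equilibrium. Ruiz and Vaira \cite{RV} proved that, for small $\e$, clusters with any prescribed number of bumps exist around suitable degenerate local minima of $V$. Other multi-bump solutions, and solutions concentrated on spheres, appear in \cite{DW2,DPV,DW1}. This leads to a basic question: can a configuration be arbitrarily large and almost in equilibrium while its energy stays bounded? In other words, can a Palais--Smale sequence be unbounded?

For $p\ge3$ it cannot, because $4I(u)-I'(u)u\ge c\|u\|^2$, and likewise for $I^+$. For $1<p<2$ it can, as we recall below. For $2<p<3$ the question goes back to Ruiz \cite{Ruiz}; see also \cite{AR,IR}. In this range the energy of a solution controls its norm only through the Pohozaev identity. That identity is not available for a Palais--Smale sequence, since there is no bound on the test function $x\cdot\nabla u$.

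The existence theory has been built around this obstacle. One minimizes on a manifold that encodes the Pohozaev identity \cite{Ruiz,AP}, or one produces a particular bounded sequence by the monotonicity trick \cite{Jeanjean,AR,IR}. With variable coefficients these methods require differential conditions, such as $2V+x\cdot\nabla V\ge0$ in \cite{ZZ}; see also \cite{DMT}. The recent scaling methods of \cite{MP,MMP} work in spaces of radial functions. As far as we know, no bound was available for arbitrary Palais--Smale sequences in $H^1(\R^3)$, for any $p\in(2,3)$, even with $V\equiv1$.

Our hypotheses are:
\begin{itemize}
\item[(V1)] $V\in L^\infty(\R^3)$ and $\inf V>0$;
\item[(V2)] $V-V_\infty\in L^\gamma(\R^3)$ for some constants $V_\infty>0$ and $\gamma<\infty$.
\end{itemize}
We write $\|\cdot\|$ for the norms of $H^1$ and $H^{-1}$. A Palais--Smale sequence has $I(u_n)$ bounded and $\|I'(u_n)\|\to0$. It is a Cerami sequence if also $\|u_n\|\,\|I'(u_n)\|\to0$.

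\begin{theorem}\label{main}
Let $2<p<5$ and $\e>0$, and assume (V1), (V2). Then every Palais--Smale sequence of $I^+$ is bounded in $H^1(\R^3)$. More precisely, if $\|(I^+)'(u_n)\|$ is bounded and $\|u_n\|\to\infty$, then
\[
\liminf_{n\to\infty}\frac{I^+(u_n)}{\|u_n\|^2}>0.
\]
\end{theorem}

In particular, this covers all nonnegative Palais--Smale sequences of $I$. Without a sign condition we prove the following.

\begin{theorem}\label{sign}
Under the same assumptions, every Cerami sequence of $I$ is bounded. If $2<p<7/3$, then Theorem \ref{main} holds with $I$ in place of $I^+$.
\end{theorem}

Cerami sequences suffice for the usual min-max theorems, so these can now be applied to \eqref{SPS} directly. The following application needs neither regularity nor monotonicity of $V$.

\begin{corollary}\label{exist}
Let $2<p<5$, assume (V1), (V2), and let $V\le V_\infty$. Then \eqref{SPS} has a positive solution for every $\e>0$.
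\end{corollary}

The exponent $2$ is sharp. Let $1<p<2$, $V\equiv1$ and $\e$ small. By \cite{Ruiz} there are positive solutions $w_1,w_2$ with $I(w_1)<0<I(w_2)$. Add $n$ translates of $w_1$ and enough translates of $w_2$ to keep the sum of the energies bounded. If the translates are far enough apart, one obtains an unbounded Palais--Smale sequence of positive functions. We do not treat $p=2$. We also leave open the case of sign-changing Palais--Smale sequences that are not Cerami sequences, when $7/3\le p<3$.

The proof is based on the stress tensor of $u$. The energy is positive as soon as the ratio between the trace of the stress and the Lagrangian is below $(5p-9)/(p-1)$. This ratio is $0$ for a bump, $1$ for a filament and $2$ for a sheet. A monotonicity formula bounds it by the dimension of the configuration. The Coulomb energy, in turn, keeps that dimension below the threshold, on average over the scales where a localized Pohozaev identity is still accurate.

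The difficulty is that the Coulomb term enters the monotonicity formula with the wrong sign. We first remove the regions of high density, using the ball growth method of Jerrard and Sandier \cite{Jerrard,Sandier}. For what remains we prove that, at every scale, the stress including the Coulomb part is bounded by the corresponding Lagrangian. This inequality plays the role of Modica's estimate \cite{Modica}. Its proof adapts Hamilton's maximum principle for tensors \cite{Ham1}. It also uses the principle, familiar from \cite{DR}, that a divergence-free matrix field with constant direction is invariant along its range. The last step is modelled on \cite{Huisken,Ham2}.

In Section \ref{prel} we reduce the theorems to a statement on approximate solutions. Section \ref{loc} localizes it and removes the dense regions. Section \ref{stress} contains the inequality for the stress, and Section \ref{dimension} the dimension estimate and the end of the proofs.

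\section{Preliminaries}\label{prel}

We may assume $2<p<3$. The substitution $u(x)=\alpha\tilde u(\alpha^{(3-p)/2}x)$ with $\alpha^{p-2}=\e$ reduces the problem to $\e=1$ and preserves (V1), (V2). So we take $\e=1$. Let $I_\infty$ be the functional $I$ with $V$ replaced by $V_\infty$, and put
\[
G(x)=\frac1{4\pi|x|},\qquad E(u)=\int|\nabla u|^2+(V_\infty+\phi_u)u^2+|u|^{p+1}.
\]
Most of the paper is devoted to the next statement.

\begin{proposition}\label{core}
Let $0<a<1/2$. There are $c_0,E_0>0$, depending only on $p,a,V_\infty$, with the following property. Let $v\in H^2(\R^3)$ with $E=E(v)\ge E_0$, and suppose that
\begin{equation}\label{res}
g:=-\Delta v+(V_\infty+\phi_v)v-|v|^{p-1}v\quad\text{satisfies}\quad\|g\|_2\le E^{1/2-a}.
\end{equation}
Then $I_\infty(v)\ge c_0E$.
\end{proposition}

Theorems \ref{main} and \ref{sign} follow at once from this proposition and the next lemma.

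\begin{lemma}\label{reg}
Let $\|u_n\|\to\infty$, and suppose that one of the following holds:
\begin{itemize}
\item[(a)] $J=I^+$ and $\|J'(u_n)\|$ is bounded;
\item[(b)] $J=I$, $p<7/3$ and $\|J'(u_n)\|$ is bounded;
\item[(c)] $J=I$ and $(u_n)$ is a Cerami sequence.
\end{itemize}
Then there are $a\in(0,1/2)$ and $v_n\in H^2$ satisfying \eqref{res} for large $n$, with $E(v_n)/E(u_n)\to1$ and $I_\infty(v_n)=J(u_n)+o(E(u_n))$.
\end{lemma}

\begin{proof}
We omit $n$ and write $E=E(u)$. Let $f(t)=t_+^p$ in case (a), and $f(t)=|t|^{p-1}t$ otherwise. For $r>0$, the part of $\phi_u(x)$ generated in $B(x,r)$ is at most $CrE$, by Hardy's inequality. By Newton's theorem the rest is at most the mean of $\phi_u$ on $\partial B(x,r)$. This mean is at most $C(E/r)^{1/2}$, by the Cauchy--Schwarz inequality for the Coulomb energy. Taking $r=E^{-1/3}$ we get
\begin{equation}\label{phisup}
\Omega:=1+\|V+\phi_u\|_\infty\le CE^{2/3}.
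\end{equation}
Let $w\in H^1$ solve $-\Delta w+(V+\phi_u)w=J'(u)$, and let $v=u-w$. Then
\begin{equation}\label{vw}
\|w\|^2+\int\phi_uw^2\le C\|J'(u)\|^2\le C,\qquad -\Delta v+(V+\phi_u)v=f(u)\in L^2.
\end{equation}
Thus $v\in H^2$, and $v\ge0$ in case (a). In all cases
\[
g=(V_\infty-V)v+(\phi_v-\phi_u)v+f(u)-f(v).
\]

We may assume $\gamma\ge6$. Then $j=2\gamma/(\gamma-2)\in(2,3]$, so $\int|v|^j\le CE$ and $\|(V_\infty-V)v\|_2\le CE^{1/2-1/\gamma}$.

Next, $|\phi_u-\phi_v|\le2\sqrt{\phi_u\phi_w}+\phi_w$ and $\|\phi_w\|_\infty\le C$. Also $\int\phi_wu^2=\int\phi_uw^2\le C$. Hence
\[
\int(\phi_u-\phi_v)^2(u^2+v^2)\le C\Omega\int\phi_w(u^2+w^2)\le CE^{2/3}.
\]
In particular $\int\phi_uu^2-\int\phi_vv^2=\int(\phi_u-\phi_v)(u^2+v^2)=o(E)$. These estimates and the bound on $\|w\|$ give the assertions on $E(v)$ and $I_\infty(v)$.

Since $|f(u)-f(v)|\le C(|v|^{p-1}|w|+|w|^p)$, it remains to bound $\||v|^{p-1}w\|_2$ by a power of $E$ smaller than $1/2$. Interpolation between $L^{p+1}$ and $L^6$ gives
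\[
\||v|^{p-1}w\|_2\le\|v\|_{3(p-1)}^{p-1}\|w\|_6\le CE^{\frac{p-1}{5-p}}\|J'(u)\|.
\]
This settles case (b). In case (c), the boundedness of $I(u)$ and $I'(u)u$ gives $E\le C\|u\|^2$. Hence $\|J'(u)\|\le CE^{-1/2}$, which suffices because $\frac{p-1}{5-p}<1$.

In case (a) we claim that $\|v\|_\infty^{p-1}\le C\Omega$. Rescale $u,v,w$ by $\tilde v(y)=\Omega^{-1/(p-1)}v(y/\sqrt\Omega)$. Then $-\Delta\tilde v+\tilde W\tilde v=\tilde u_+^p$ with $0\le\tilde W\le1$. Moreover $0\le\tilde v\le\tilde u_++|\tilde w|$ and $\|\tilde w\|_6\le C$. Test with $\zeta^m$, where $m=2p/(p-1)$ and $\zeta$ is a cut-off for a unit ball. This gives
\[
\int\tilde u_+^p\zeta^m\le C\Big(\int\tilde u_+^p\zeta^m\Big)^{1/p}+C.
\]
So $\tilde v$ is bounded in $L^p$ on unit balls, uniformly. Now $|\Delta\tilde v|\le C(1+\tilde v^p+|\tilde w|^p)$. By interior estimates, such a bound in $L^j$, $p\le j\le6$, gives one in $L^{j'}$ whenever $1/j'>p/j-2/3$. Each step lowers $1/j$ by almost $\frac23-\frac{p-1}j\ge\frac{3-p}{3p}>0$. After finitely many steps $j>3p/2$, and the claim follows.

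Finally, Picone's inequality for the equation in \eqref{vw} gives
\[
\int_{\{v>0\}}\frac{u_+^p}{v}\,w^2\le\int|\nabla w|^2+(V+\phi_u)w^2\le C.
\]
Where $0<v$ and $|w|\le v/2$ we have $v^{p-1}\le2^pu_+^p/v$. Elsewhere $v^{p-1}w^2\le C|w|^{p+1}$. Therefore $\int v^{p-1}w^2\le C$, and $\|v^{p-1}w\|_2^2\le C\Omega\le CE^{2/3}$.
\end{proof}

From now on $v$ is as in Proposition \ref{core}, and $E=E(v)$ is large. With $W=V_\infty+\phi_v$ we define
\begin{gather*}
e=|\nabla v|^2+Wv^2+|v|^{p+1},\qquad h=|\nabla v|^2+Wv^2-|v|^{p+1},\qquad \mu=\tfrac{p-1}{2(p+1)}|v|^{p+1},\\
\ell=\tfrac12\big(|\nabla v|^2+Wv^2\big)-\tfrac1{p+1}|v|^{p+1},\qquad T=\ell\,\Id-\nabla v\otimes\nabla v.
\end{gather*}
These functions belong to $W^{1,1}$. The local forms of the Pohozaev and Nehari identities are
\begin{equation}\label{local}
\dv T=\tfrac12v^2\nabla\phi_v+g\nabla v,\qquad h=\dv(v\nabla v)+gv.
\end{equation}
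Put $\beta=\frac{5-p}{p-1}$. The condition $2<p<3$ means that $1<\beta<3$. Pointwise,
\begin{equation}\label{alg}
\ell=\mu+\tfrac12h,\qquad e=\tfrac{4(p+1)}{p-1}\mu+h,\qquad \tr T+\beta\ell=Wv^2+\tfrac2{p-1}h.
\end{equation}
Since $4I_\infty(v)=4\int\ell-\int\phi_vv^2$ and $\int h=\int gv=o(E)$, we obtain
\begin{equation}\label{energy}
4I_\infty(v)\ge\int\big((4-\beta)\ell-\tr T\big)-o(E).
\end{equation}

We will use the heat semigroup $P_t=e^{t\Delta/2}$, with kernel $p_t$. Recall that $G=\int_0^\infty p_{2s}\,ds$ and $\|D^jP_tY\|_\infty\le Ct^{-j/2}\|Y\|_\infty$.

\section{Localization. The dense balls}\label{loc}

For a cube $Q$ of side $R$ let $E_Q=\int_Qe$ and
\begin{multline*}
\cD_Q=\frac{\log E}R\Big(\int_Qv^2\Big)^2+R\int_{\partial Q}e\\
+R\int_Q\int_{Q^c}\frac{v^2(x)v^2(y)}{|x-y|^2}\,dy\,dx+R\int_Q|g|(|v|+|\nabla v|).
\end{multline*}

\begin{lemma}\label{grid}
There is a grid of cubes of side $R\in[E^{a/2},E^a]$ such that $\sum_Q\cD_Q\le C_0E$, with $C_0=C_0(p,a,V_\infty)$.
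\end{lemma}

\begin{proof}
The sum of $R^{-1}\iint_{|x-y|\le2R}v^2(x)v^2(y)$ over all dyadic $R$ is at most $CE$. So one dyadic $R\in[E^{a/2},E^a]$ makes this quantity at most $CE/\log E$. This bounds the first term, for every position of the grid. The last term is bounded by \eqref{res}. Now translate the grid at random. The mean of $\sum_QR\int_{\partial Q}e$ is $6E$. Two points $x,y$ lie in different cubes with probability at most $C|x-y|/R$, so the third term has mean at most $CE$.
\end{proof}

Fix a constant $K\ge1$. Below, $C$ may depend on $K$. We write $o(E_Q)$ for a quantity bounded by $E_Q$ times a function of $E$ that tends to zero. This function may depend on $p,a,V_\infty,K$, but not on $v$ or $Q$.

\begin{proposition}\label{cube}
Let $k=1+\frac{3-\beta}{1+a}$. If $Q$ is a cube of the grid with $\cD_Q\le KE_Q$, then
\[
\int_Q\tr T\le k\int_Q\mu+o(E_Q).
\]
\end{proposition}

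This implies Proposition \ref{core}. Indeed, on such a cube $\int_Qh=O(E_Q/R)$ by \eqref{local}. Then \eqref{alg} gives
\begin{equation}\label{lmu}
\int_Q\ell=\int_Q\mu+o(E_Q)=\tfrac{p-1}{4(p+1)}E_Q+o(E_Q).
\end{equation}
As $k<4-\beta$, the cube contributes at least $c_1E_Q$ to \eqref{energy} for large $E$, where $c_1>0$ does not depend on $K$. The other cubes have $\sum E_Q\le C_0E/K$, and the integrand in \eqref{energy} is bounded by a fixed multiple of $e$. It suffices to take $K$ large.

We now fix $Q$ as in Proposition \ref{cube}, with $E_Q>0$, and set $e,h,\mu,\ell,T$ equal to zero outside $Q$. Let $\rho=v^2\1_Q$ and $\phi=G\star\rho$, so that $\phi\le W$. Define
\[
\delta=(\log E)^{-3/4},\qquad\omega=\max\Big\{1,\Big(\frac{E_Q\log E}R\Big)^{1/2}\Big\},\qquad r_0=\delta^{-1/4}\omega^{-1/2},
\]
and $t_0=r_0^2$, $\bar e=e+\omega\rho$. The bound on the first term of $\cD_Q$ gives
\begin{equation}\label{omega}
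1\le\omega\le E^{1/2},\qquad\int\bar e\le CE_Q,\qquad E_Q\le\frac{\omega^2R}{\log E}.
\end{equation}

\begin{lemma}\label{balls}
There are finitely many disjoint closed balls $B_i=B(c_i,r_i)$, with $r_0\le r_i\le CR(\log E)^{-1/8}$, such that the following holds. Let $U$ be their union and $O=\R^3\setminus U$. Then
\begin{gather}
\int_{B(x,r)}\bar e\le\delta\omega^2r\quad\text{if $r\ge r_0$ and $B(x,r)$ meets $O$},\label{sparse}\\
\sum_ir_i\Big(\int_{\partial B_i}\bar e+\int_{B_i}\int_{B_i^c}\frac{\rho(x)\rho(y)}{|x-y|^2}\,dy\,dx\Big)=o(E_Q).\label{flux}
\end{gather}
\end{lemma}

\begin{proof}
Call a ball of radius $r\ge r_0$ dense if $\int_B\bar e>\delta\omega^2r$. By Vitali's lemma and \eqref{omega}, the dense balls are covered by finitely many balls of radii at least $r_0$, whose radii add up to at most $CE_Q/(\delta\omega^2)\le CR(\log E)^{-1/4}$.

Whenever two balls meet, replace them by a ball that contains both and whose radius is the sum of their radii. Once the balls are disjoint, let them grow with fixed centers and $\dot r_i=r_i$, merging them in the same way when they touch. Run this process for the time $\Lambda=\frac18\log\log E$. At all times \eqref{sparse} and the bounds on $r_i$ hold.

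The spheres sweep disjoint regions, so the time integral of $\sum r_i\int_{\partial B_i}\bar e$ is at most $\int\bar e$. Now fix $x\ne y$. Once $x$ is covered, the distance from $y$ to the ball $B_i$ containing $x$ is at most $|x-y|$. It never increases, and it decreases at rate $r_i$ while it is positive. Hence the time integral of $\sum_ir_i\1_{\{x\in B_i,\,y\notin B_i\}}$ is at most $|x-y|$. The time integral of the left side of \eqref{flux} is therefore at most $CE_Q$. At some time its value is at most $CE_Q/\Lambda$.
\end{proof}

We spread the charge of each ball uniformly over it. Let $M_i=\int_{B_i}\rho$ and
\[
\rho'=\rho\1_O,\qquad\rho''=\sum_i\frac{M_i}{|B_i|}\1_{B_i},\qquad\sigma=\rho'+\rho'',\qquad\psi=G\star\sigma.
\]
Let also $O'=\{x:\operatorname{dist}(x,O)<r_0\}$ and $\pi=\bar e\1_{O'}+\omega\rho''$. Then $\omega\sigma\le\pi$ and $\int\pi\le CE_Q$.

Divide $Q$ into equal \emph{small cubes} $q$, with side between $\frac12\omega^{-1/2}$ and $\omega^{-1/2}$. The scaled Sobolev inequality reads
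\begin{equation}\label{sob}
\|v\|_{L^j(q)}\le C\omega^{\frac14-\frac3{2j}}\Big(\int_q\bar e\Big)^{1/2},\qquad2\le j\le6.
\end{equation}

\begin{lemma}\label{morrey}
For every $x$ and every $r\ge r_0$ we have $\int_{B(x,r)}\pi\le C\delta\omega^2r$. Moreover $M_i\le2\delta\omega r_i$ and $t_0\|\sigma\|_2^2=o(E_Q)$.
\end{lemma}

\begin{proof}
The ball $B(c_i,2r_i)$ meets $O$, so \eqref{sparse} gives the bound on $M_i$. If $B(x,r)$ meets $O'$, or meets some $B_i$ with $r_i\le r$, then $B(x,4r)$ meets $O$. So \eqref{sparse} bounds the contribution of $\bar e\1_{O'}$ and of these balls. At most $27$ balls with $r_i>r$ meet $B(x,r)$, and each contributes at most $\omega M_i(r/r_i)^3\le2\delta\omega^2r$.

Since $\rho''\le C\delta\omega/t_0$, we have $t_0\|\rho''\|_2^2\le C\delta E_Q$. A small cube that meets $O$ has $\int_q\bar e\le\delta\omega^2r_0$. Hence \eqref{sob} with $j=4$ gives
\[
t_0\|\rho'\|_2^2\le C\delta\omega^{3/2}r_0^3E_Q=C\delta^{1/4}E_Q.\qedhere
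\]
\end{proof}

The next lemma says that the modified system, with no stress in $U$, is still almost in equilibrium.

\begin{lemma}\label{modified}
The following estimates hold.
\begin{itemize}
\item[(a)] $\int\rho'|\phi-\psi|=o(E_Q)$, $\int\sigma\psi\le CE_Q$ and $\|P_{t_0}(h\1_O)\|_1=o(E_Q)$.
\item[(b)] For every vector field $X$ that is bounded in $C^1$,
\[
\Big|\int_OT:DX+\frac12\int\sigma X\cdot\nabla\psi\Big|\le o(E_Q)\|DX\|_\infty+\frac{CE_Q}R\|X\|_\infty.
\]
\item[(c)] $\displaystyle\int_U\tr T\le\int_U\ell-\frac1\beta\int\rho''\psi+o(E_Q)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $x\in B_i$ let $r(x)=r_i$, and let $x'$ be a uniformly distributed random point of $B_i$. For $x\in O$ let $r(x)=0$ and $x'=x$. This transports $\rho$ to $\sigma$. Given $x$ and $y$, choose $x'$ and $y'$ independently. Call the pair $(x,y)$ separated if $x$ and $y$ are not in the same ball, and put
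\[
\varrho=r(x)+r(y),\qquad\kappa=\varrho\,\big(|x-y|^{-2}+|x'-y'|^{-2}\big).
\]
We claim that
\begin{equation}\label{kappa}
\iint_{\rm separated}\mathbb E[\kappa]\,\rho(x)\rho(y)+\sum_i\frac{M_i^2}{r_i}=o(E_Q).
\end{equation}
The part with $|x-y|^{-2}$ is covered by \eqref{flux}. By Lemma \ref{morrey}, the remaining terms are at most
\[
C\sum_ir_iM_i\int\frac{\sigma(y)\,dy}{(r_i+|y-c_i|)^2}\le C\delta\omega\sum_iM_i\le C\delta E_Q.
\]

We have $|G(x-y)-G(x'-y')|\le C\kappa$. This gives the first two statements in (a). With $D_U=\sum_i\iint_{B_i\times B_i}G(x-y)\rho(x)\rho(y)$, it also gives
\begin{equation}\label{DU}
\int_U\rho\phi=D_U+\int\rho''\psi+o(E_Q).
\end{equation}
Next, $|v\nabla v|\le\omega^{-1/2}\bar e$ in $Q$, and $\omega^{-1/2}\le r_i$. Integrate the second identity in \eqref{local} by parts against $P_{t_0}Y$, with $|Y|\le1$. By \eqref{flux} and the bound on $\cD_Q$,
\[
\|P_{t_0}(h\1_O)\|_1\le C(\omega t_0)^{-1/2}E_Q+o(E_Q)=o(E_Q).
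\]
In the same way $\int_Uh=o(E_Q)$.

Let $Y$ be a vector field which is bounded in $C^1$ on $O$ and on each $B_i$, with jump $[Y]$ across the spheres. The first identity in \eqref{local} and the bound on $\cD_Q$ give
\begin{equation}\label{poh}
\Big|\int T:DY+\frac12\int\rho Y\cdot\nabla\phi\Big|\le\frac{CE_Q}R\|Y\|_\infty+C\sum_i\int_{\partial B_i}\bar e\,|[Y]|.
\end{equation}
Note that $\int\rho Y\cdot\nabla\phi=\frac12\iint(Y(x)-Y(y))\cdot\nabla G(x-y)\rho(x)\rho(y)$.

For (b), take $Y=X$ on $O$ and $Y=X(c_i)$ on $B_i$. Then $|[Y]|\le r_i\|DX\|_\infty$. For a separated pair,
\[
\big|(Y(x)-Y(y))\cdot\nabla G(x-y)-(X(x')-X(y'))\cdot\nabla G(x'-y')\big|\le C\kappa\|DX\|_\infty.
\]
Indeed, if $|x-y|\le4\varrho$ each of the two terms obeys this bound, and otherwise the mean value theorem applies. For a pair in the same ball the first term vanishes, and the second has mean at most $C\|DX\|_\infty/r_i$. So (b) follows from \eqref{poh}, \eqref{flux} and \eqref{kappa}.

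For (c), take $Y=x-c_i$ on $B_i$ and $Y=0$ on $O$. Then $\|Y\|_\infty=o(R)$, and the separated pairs are controlled by \eqref{flux}. Hence $\int_U\tr T=\frac14D_U+o(E_Q)$. By \eqref{alg} and \eqref{DU},
\begin{align*}
\beta\int_U(\ell-\tr T)&=\int_U(\tr T+\beta\ell)-(1+\beta)\int_U\tr T\\
&\ge\frac{3-\beta}4D_U+\int\rho''\psi-o(E_Q).
\end{align*}
Since $\beta<3$, this proves (c).
\end{proof}

\section{The averaged stress}\label{stress}

We write $\sigma_t=P_t\sigma$, and similarly $\rho'_t$, $\rho''_t$. The Cauchy--Schwarz inequality gives $t|\nabla\sigma_t|^2\le C\sigma_t\sigma_{2t}$. Together with Lemma \ref{morrey} this yields, for $t\ge t_0$,
\begin{equation}\label{sig}
\sigma_t+\sqrt t\,|\nabla\sigma_t|\le\frac{C\delta\omega}t,\qquad\sigma_t^2+t|\nabla\sigma_t|^2\le\frac{C\delta\omega}t\,\sigma_t.
\end{equation}
We shall also use the identities
\begin{gather}
\int_0^\infty\|\sigma_s\|_2^2\,ds=\int_0^\infty s\|\nabla\sigma_s\|_2^2\,ds=\int\sigma\psi\le CE_Q,\label{planch}\\
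(\partial_t-\tfrac12\Delta)(t\sigma_t^2)=\sigma_t^2-t|\nabla\sigma_t|^2.\label{square}
\end{gather}

The Coulomb stress at the scale $\sqrt s$ is
\[
S_s=\tfrac s2\nabla\sigma_s\otimes\nabla\sigma_s-\tfrac14\sigma_s^2\,\Id.
\]
For $t_0\le t\le R$ we define the averaged stress and the averaged Lagrangian by
\begin{align*}
\cT_t&=P_t(T\1_O)+\int_{t_0}^tP_{t-s}S_s\,ds,\\
\cL_t&=P_t(\ell\1_O)+\int_{t_0}^tP_{t-s}\Big(\frac1\beta\sigma_s\rho''_s-\frac14\sigma_s^2\Big)ds,
\end{align*}
and we put $\cN_t=\cL_t\Id-\cT_t$. The term with $\rho''$ spends the surplus found in Lemma \ref{modified}(c). The goal of this section is to show that $\cN_t$ is almost nonnegative. We denote its least eigenvalue by $\lambda_{\min}(\cN_t)$.

\begin{proposition}\label{modica}
Uniformly for $t_0\le t\le R$,
\[
\int\big(\lambda_{\min}(\cN_t)\big)_-+\int(\cL_t)_-=o(E_Q).
\]
\end{proposition}

We need two lemmas.

\begin{lemma}\label{divfree}
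There is a matrix-valued measure $\cR$, of total variation $o(E_Q)$, such that $\cA_t=\cT_t+P_t\cR$ satisfies
\[
\|\dv\cA_t\|_1\le C\delta E_Q/\sqrt t,\qquad t_0\le t\le R.
\]
\end{lemma}

\begin{proof}
Write $\psi=\int_0^\infty\sigma_{2s}\,ds$ and $b_s(X)=\frac12\int\sigma X\cdot\nabla\sigma_{2s}$. Symmetrizing, and using $|x||\nabla p_{2s}|\le Cp_{4s}$, we get $|b_s(X)|\le C\|\sigma\|_2^2\|DX\|_\infty$. By Lemma \ref{morrey}, the range $s\le t_0$ can therefore be dropped from Lemma \ref{modified}(b). The Hahn--Banach and Riesz theorems then give measures $\cR$ and $F$, of total variations $o(E_Q)$ and $O(E_Q/R)$, such that
\begin{equation}\label{HB}
\int_OT:DX+\int_{t_0}^\infty b_s(X)\,ds+\int DX:d\cR=\int X\cdot dF
\end{equation}
for all $C^1$ fields $X$ that vanish at infinity together with $DX$.

Let $Y\in C_c^\infty$ with $|Y|\le1$, and let $X=P_tY$. By \eqref{sig}, $|b_s(X)|\le C\delta E_Qs^{-3/2}$. We use this for $s\ge t$. For $t_0\le s\le t$, Taylor's formula gives
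\[
P_s(\sigma X)=\sigma_sX+s\,DX\,\nabla\sigma_s+O(s\|D^2X\|_\infty\sigma_{2s}).
\]
Since $b_s(X)=\frac12\int P_s(\sigma X)\cdot\nabla\sigma_s$, we find
\[
b_s(X)=\int S_s:DX+O\Big(\frac{\delta E_Q}{t\sqrt s}\Big).
\]
Finally, $\|S_s\|_1\le C\delta E_Q/s$ and
\[
\|DX-DP_{t-s}Y\|_\infty\le C\int_{t-s}^t\tau^{-3/2}d\tau\le\frac{Cs}{t\sqrt{t-s}}.
\]
After integration in $s$, these estimates show that $\int\cA_t:DY$ differs from the left side of \eqref{HB} by $O(\delta E_Q/\sqrt t)$. The right side is $O(E_Q/R)$, and $1/R\le\delta/\sqrt t$.
\end{proof}

\begin{lemma}\label{state}
There are $y_t,z_t\ge0$ such that $\tr\cT_t+\beta\cL_t\ge-y_t-z_t$ and $\|y_t\|_1\le C\delta E_Q$. The function $z_t$ solves the heat equation, $z_t\ge P_t|\cR|$, and $\|z_t\|_1=o(E_Q)$.
\end{lemma}

\begin{proof}
Let $H_t=\tr\cT_t+\beta\cL_t+\frac t2\sigma_t^2$. By \eqref{square} and $\beta<3$,
\[
(\partial_t-\tfrac12\Delta)H_t=\sigma_t\rho_t''-\tfrac{1+\beta}4\sigma_t^2\ge-\sigma_t\rho'_t.
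\]
Put
\[
z_t=P_t|\cR|+P_t(\rho'|\phi-\psi|)+2P_{t-t_0}|P_{t_0}(h\1_O)|.
\]
It has the stated properties by Lemma \ref{modified}(a). By \eqref{alg}, $H_{t_0}\ge P_{t_0}(\rho'\psi)-z_{t_0}$. Since $\psi\ge\int_{t_0}^t\sigma_{2s}ds$, we obtain
\[
H_t\ge\int_{t_0}^t\big[P_t(\rho'\sigma_{2s})-P_{t-s}(\sigma_s\rho'_s)\big]ds-z_t.
\]
Test the bracket with $|Y|\le1$, and set $f=P_{t-s}Y$. The result is
\[
\int\rho'\,\big[P_s\sigma_s\,P_sf-P_s(\sigma_sf)\big].
\]
Its absolute value is at most
\[
C\|\rho'\|_1\|\sigma_s\|_\infty\sqrt s\,\|\nabla f\|_\infty\le\frac{C\delta E_Q}{\sqrt{s(t-s)}}.
\]
So we may take for $y_t$ the integral in $s$ of the absolute value of the bracket, plus $\frac t2\sigma_t^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{modica}]
Define the positive function
\[
d_t=P_t(\pi+|\cR|)+\int_{t_0}^tP_{t-s}\big(\sigma_s^2+s|\nabla\sigma_s|^2\big)ds.
\]
Then $\int d_t\le CE_Q$ by \eqref{planch}. Also $\omega\sigma_t\le d_t$ and $|\cN_t|+|\cL_t|+|\cA_t|\le Cd_t$. We often omit the index $t$.

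\smallskip\noindent\emph{Step 1.} The vector $\Theta=(\Theta^1,\Theta^2)=(\cA/d,\,\omega\sigma/d)$ is bounded, and
\[
(\partial_t-\tfrac12\Delta)(d|\Theta|^2)=-d|\nabla\Theta|^2+O(\sigma_t^2+t|\nabla\sigma_t|^2).
\]
Integration gives $\int_{t_0}^R\int d|\nabla\Theta|^2\le CE_Q$. Since $\log(R/t_0)\le C\log E$, the Cauchy--Schwarz inequality and Lemma \ref{divfree} yield
\begin{equation}\label{carleson}
\int_{t_0}^R\frac\delta{\sqrt t}\int\big(d|\nabla\Theta|+|\dv\cA|\big)\,dt\le C\big(\delta\sqrt{\log E}+\delta^2\log E\big)E_Q=o(E_Q).
\end{equation}
We also note the identity
\begin{equation}\label{wronsk}
\cA\nabla\sigma_t=\sigma_t\dv\cA+\frac{d^2}\omega\big(\Theta^1\nabla\Theta^2-\Theta^2\dv\Theta^1\big).
\end{equation}

\smallskip\noindent\emph{Step 2.} Fix $\eta\in(0,1)$ and let
\[
\cF_t=\max\Big\{0,\ \max_{|\xi|=1}\big(-\xi\cdot\cN_t\xi\big)-\eta d_t-\eta^{-3}z_t\Big\}.
\]
We have $\cF_{t_0}=0$, because $\cN_{t_0}=P_{t_0}(\nabla v\otimes\nabla v\,\1_{O\cap Q})\ge0$. Moreover,
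\[
(\partial_t-\tfrac12\Delta)\cN_t=\tfrac1\beta\sigma_t\rho''_t\,\Id-\tfrac t2\nabla\sigma_t\otimes\nabla\sigma_t,
\]
while the sources of $d_t$ and $z_t$ are nonnegative.

Now $\cF$ is a convex, positively homogeneous, Lipschitz function of $(\cN,d,z)$. By Jensen's inequality the heat flow does not increase its integral. So the derivative of the locally Lipschitz function $t\mapsto\int\cF_t$ is at most the integral of the directional derivative of $\cF$ along the sources. That is, for almost every $t$,
\begin{equation}\label{kato}
\frac{d}{dt}\int\cF_t\le\frac t2\int_{\Sigma_t}\max_\xi|\xi\cdot\nabla\sigma_t|^2.
\end{equation}
Here $\Sigma_t=\{-\lambda_{\min}(\cN_t)\ge\eta d_t+\eta^{-3}z_t\}$, and $\xi$ ranges over the unit eigenvectors for $\lambda_{\min}(\cN_t)$.

\smallskip\noindent\emph{Step 3.} At a point of $\Sigma_t$ we have $\cT\xi=\lambda\xi$, where $\lambda=\cL-\lambda_{\min}(\cN)$ is the largest eigenvalue of $\cT$. By Lemma \ref{state},
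\[
-y-z\le3\lambda+\beta\cL\le(3+\beta)\lambda-\beta\eta d-\beta\eta^{-3}z.
\]
As $\beta>1$, it follows that $(3+\beta)\lambda\ge\eta d-y$. Also $|P_t\cR|\le z\le C\eta^3d$ on $\Sigma_t$.

Suppose first that $y\le\eta d/2$. Then $\lambda\ge\eta d/12$. The scalar product of \eqref{wronsk} with $\xi$ gives
\[
|\xi\cdot\nabla\sigma_t|\le C\eta^2|\nabla\sigma_t|+\frac C{\eta\omega}\big(|\dv\cA|+d|\nabla\Theta|\big).
\]
Multiply by $t|\nabla\sigma_t|$ and use \eqref{sig}. If instead $y>\eta d/2$, then \eqref{sig} gives directly $t|\nabla\sigma_t|^2\le C\delta d/t\le C\delta y/(\eta t)$. In both cases
\[
t|\xi\cdot\nabla\sigma_t|^2\le C\eta^2t|\nabla\sigma_t|^2+\frac{C\delta}{\eta\sqrt t}\big(|\dv\cA|+d|\nabla\Theta|\big)+\frac{C\delta y}{\eta t}.
\]
Insert this in \eqref{kato}, and use \eqref{planch}, \eqref{carleson} and $\delta^2\log E\to0$. We get $\int\cF_t\le C\eta^2E_Q+\eta^{-1}o(E_Q)$. Therefore
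\[
\int\big(\lambda_{\min}(\cN_t)\big)_-\le C\eta E_Q+\eta^{-3}o(E_Q).
\]
Since $\eta$ is arbitrary, the left side is $o(E_Q)$. The estimate for $(\cL_t)_-$ follows, because Lemma \ref{state} says that $(3+\beta)\cL_t\ge\tr\cN_t-y_t-z_t$.
\end{proof}

\section{The dimension estimate}\label{dimension}

We now prove Proposition \ref{cube}. Fix an integer $n\ge2$ and a number $\tau\in(0,1)$. In this section $o(E_Q)$ may also depend on $n$ and $\tau$; constants that depend on them carry subscripts. For $r_1:=r_0/\sqrt\tau\le r\le\sqrt R$ we put $t=\tau r^2\in[t_0,R]$ and
\begin{gather*}
\Psi(z)=n\log\Big(1+\frac{|z|^2}{2n}\Big),\qquad m_r(x)=\int e^{-\Psi((x-y)/r)}\Big(\pi(y)+\frac1E\Big)dy,\\
k_r=r\partial_r\log m_r,\qquad\theta_r=\frac{m_r}{\omega^2r}.
\end{gather*}
The function $k_r$ is the local dimension of $\pi$ at the scale $r$. Lemma \ref{morrey}, \eqref{omega} and $\omega\sigma\le\pi$ give
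\begin{equation}\label{theta}
E^{-3}\le\theta_r\le C_n\delta<1,\qquad t\sigma_t\le C_{n,\tau}\,\omega\theta_r.
\end{equation}

\begin{lemma}\label{mono}
The field $X_r=-r^2\nabla\log m_r$ satisfies $|X_r|\le C_nr$ and $|DX_r|\le C_n$. Moreover $0\le k_r\le2n$, and
\[
\int\tr\cT_t\le\Big(1+\frac3n\Big)\int\cL_tk_r+o(E_Q).
\]
\end{lemma}

\begin{proof}
A direct computation gives $0\le z\cdot\nabla\Psi\le2n$ and
\[
D^2\Psi\le\Id,\qquad|\nabla\Psi|^2\le z\cdot\nabla\Psi,\qquad3-\Delta\Psi\le\frac3n\,z\cdot\nabla\Psi.
\]
Also $\nabla\Psi$ and $D^2\Psi$ are bounded. For fixed $x$, let $\langle\cdot\rangle$ be the mean with respect to the normalized integrand of $m_r(x)$, with $z=(x-y)/r$. Then
\[
k_r=\langle z\cdot\nabla\Psi\rangle,\qquad X_r=r\langle\nabla\Psi\rangle,\qquad DX_r=\langle D^2\Psi\rangle-\operatorname{Cov}(\nabla\Psi).
\]
So $M=\Id-DX_r$ is bounded and nonnegative, and $\tr M\le(1+\frac3n)k_r$. Lemma \ref{divfree} gives $\int\cT_t:DX_r=o(E_Q)$. Hence
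\[
\int\tr\cT_t=\int\cL_t\tr M-\int\cN_t:M+o(E_Q).
\]
We conclude by Proposition \ref{modica}.
\end{proof}

\begin{lemma}\label{scale}
There is $r\in[r_1,\sqrt R]$ such that
\[
\int\cL_t(k_r-1)\le(k-1)\int_O\mu+C_n\tau E_Q+o(E_Q).
\]
\end{lemma}

\begin{proof}
Let $\Phi(r)=\int\cL_{\tau r^2}\log\theta_r$. The equation for $\cL_t$ gives
\[
r\Phi'(r)=\int\cL_t(k_r-1)-\tau\int\cL_t\dv X_r+2t\int\Big(\frac1\beta\sigma_t\rho''_t-\frac14\sigma_t^2\Big)\log\theta_r.
\]
The second term is at most $C_n\tau E_Q$ in absolute value. By \eqref{theta}, the third is bounded by $C_{n,\tau}\,\omega\|\sigma\|_1\sup\theta_r|\log\theta_r|=o(E_Q)$. So it suffices to prove that
\begin{equation}\label{goal}
\frac{\Phi(\sqrt R)-\Phi(r_1)}{\log(\sqrt R/r_1)}\le(k-1)\int_O\mu+o(E_Q).
\end{equation}

Since $0\le-\log\theta_r\le3\log E$, Proposition \ref{modica} gives $\Phi(\sqrt R)\le o(E_Q)\log E$.

At the other end, $\cL_{t_0}$ differs from $P_{t_0}(\mu\1_O)$ by $o(E_Q)$ in $L^1$, by \eqref{alg} and Lemma \ref{modified}(a). Also $|\nabla\log\theta_{r_1}|\le C_n/r_1$, so $P_{t_0}$ changes $\log\theta_{r_1}$ by at most $C_n$. Therefore
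\[
-\Phi(r_1)=\int_O\mu\log\frac1{\theta_{r_1}}+o(E_Q)\log E.
\]
By \eqref{sob} with $j=p+1$, every small cube satisfies
\[
\int_q\mu\le C\Big(\omega^{-\beta/2}\int_q\bar e\Big)^{\frac{p-1}2}\int_q\bar e.
\]
So the small cubes with $\int_q\bar e\le\delta\omega^{\beta/2}$ carry only $o(E_Q)$ of $\int\mu$. If $x\in O$ lies in any other small cube, that cube is contained in $O'$, and $m_{r_1}(x)\ge c\,\delta\omega^{\beta/2}$. At such a point
\[
\log\frac1{\theta_{r_1}(x)}\le\frac{3-\beta}2\log\omega+C_\tau\log\log E.
\]
It follows that
\[
-\Phi(r_1)\le\frac{3-\beta}2\log\omega\int_O\mu+o(E_Q)\log E.
\]
Finally, $\log(\sqrt R/r_1)=\frac12(\log R+\log\omega)+O(\log\log E)$. Since $\omega\le E^{1/2}$ and $R\ge E^{a/2}$,
\[
\frac{(3-\beta)\log\omega}{\log R+\log\omega}\le\frac{3-\beta}{1+a}=k-1.
\]
This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cube}]
At the scale given by Lemma \ref{scale}, Lemma \ref{mono} and $\int|\cL_t|\le CE_Q$ yield
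\[
\int(\tr\cT_t-\cL_t)\le(k-1)\int_O\mu+\Big(\frac Cn+C_n\tau\Big)E_Q+o(E_Q).
\]
On the other hand, the definitions, \eqref{square} and \eqref{sig} give
\begin{align*}
\int(\tr\cT_t-\cL_t)&=\int_O(\tr T-\ell)-\Big[\frac s2\|\sigma_s\|_2^2\Big]_{s=t_0}^{s=t}-\frac1\beta\int_{t_0}^t\!\int\sigma_s\rho''_s\,ds\\
&\ge\int_O(\tr T-\ell)-\frac1\beta\int\rho''\psi-o(E_Q).
\end{align*}
We combine these inequalities with Lemma \ref{modified}(c). The terms containing $\int\rho''\psi$ cancel, and \eqref{lmu} gives
\[
\int_Q\tr T\le k\int_Q\mu+\Big(\frac Cn+C_n\tau\Big)E_Q+o(E_Q).
\]
It remains to take $n$ large and then $\tau$ small.
\end{proof}

This proves Proposition \ref{core}, and with it Theorems \ref{main} and \ref{sign}.

\begin{proof}[Proof of Corollary \ref{exist}]
We use three known facts on the problem with the constant potential $V_\infty$, valid for $2<p<5$. It has a positive solution $w$ whose energy $c_\infty>0$ is least among all nontrivial solutions \cite{AP}. Along the path $w_t=t^2w(t\,\cdot)$, $t\ge0$, the energy $I_\infty$ is maximal at $t=1$ and tends to $-\infty$ \cite{Ruiz}. A bounded Palais--Smale sequence at a level $c>0$ splits, along a subsequence, into finitely many translates of nontrivial solutions whose energies add up to $c$ \cite{ZZ}.

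By the first fact we may assume $V\not\equiv V_\infty$. Then $I^+(w_t)<I_\infty(w_t)$ for $t>0$, so $I^+$ has a mountain pass level $c\in(0,c_\infty)$. By Theorem \ref{main}, a Palais--Smale sequence $(u_n)$ at this level is bounded. A subsequence converges weakly to a critical point $u\ge0$ of $I^+$. If $u=0$, then $(V-V_\infty)u_n\to0$ in $L^2$, by (V2). Since also $\|(u_n)_-\|\to0$, the sequence is then a bounded Palais--Smale sequence of $I_\infty$ at the level $c$. The third fact gives $c\ge c_\infty$, a contradiction. Hence $u\ne0$, and $u>0$ by the strong maximum principle.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} A. Ambrosetti and D. Ruiz, \emph{Multiple bound states for the Schr\"odinger-Poisson problem}, Commun. Contemp. Math. 10 (2008), 391--404.

\bibitem{AP} A. Azzollini and A. Pomponio, \emph{Ground state solutions for the nonlinear Schr\"odinger-Maxwell equations}, J. Math. Anal. Appl. 345 (2008), 90--108.

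\bibitem{BF} V. Benci and D. Fortunato, \emph{An eigenvalue problem for the Schr\"odinger-Maxwell equations}, Topol. Methods Nonlinear Anal. 11 (1998), 283--293.

\bibitem{DW1} T. D'Aprile and J. Wei, \emph{On bound states concentrating on spheres for the Maxwell-Schr\"odinger equation}, SIAM J. Math. Anal. 37 (2005), 321--342.

\bibitem{DW2} T. D'Aprile and J. Wei, \emph{Standing waves in the Maxwell-Schr\"odinger equation and an optimal configuration problem}, Calc. Var. Partial Differential Equations 25 (2006), 105--137.

\bibitem{DPV} P. d'Avenia, A. Pomponio and G. Vaira, \emph{Infinitely many positive solutions for a Schr\"odinger-Poisson system}, arXiv:1001.5363.

\bibitem{DR} G. De Philippis and F. Rindler, \emph{On the structure of $\mathcal A$-free measures and applications}, Ann. of Math. 184 (2016), 1017--1039.

\bibitem{DMT} T. Dutko, C. Mercuri and T. M. Tyler, \emph{Groundstates and infinitely many high energy solutions to a class of nonlinear Schr\"odinger-Poisson systems}, arXiv:2010.05237.

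\bibitem{Ham1} R. S. Hamilton, \emph{Four-manifolds with positive curvature operator}, J. Differential Geom. 24 (1986), 153--179.

\bibitem{Ham2} R. S. Hamilton, \emph{A matrix Harnack estimate for the heat equation}, Comm. Anal. Geom. 1 (1993), 113--126.

\bibitem{Huisken} G. Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. 31 (1990), 285--299.

\bibitem{IR} I. Ianni and D. Ruiz, \emph{Ground and bound states for a static Schr\"odinger-Poisson-Slater problem}, Commun. Contemp. Math. 14 (2012), 1250003.

\bibitem{Jeanjean} L. Jeanjean, \emph{On the existence of bounded Palais-Smale sequences and application to a Landesman-Lazer-type problem set on $\R^N$}, Proc. Roy. Soc. Edinburgh Sect. A 129 (1999), 787--809.

\bibitem{Jerrard} R. L. Jerrard, \emph{Lower bounds for generalized Ginzburg-Landau functionals}, SIAM J. Math. Anal. 30 (1999), 721--746.

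\bibitem{MMP} A. J. Marinho, C. Mercuri and K. Perera, \emph{New solutions to Schr\"odinger-Poisson-Slater equations in Coulomb-Sobolev spaces}, arXiv:2602.12784.

\bibitem{Mauser} N. J. Mauser, \emph{The Schr\"odinger-Poisson-$X\alpha$ equation}, Appl. Math. Lett. 14 (2001), 759--763.

\bibitem{MP} C. Mercuri and K. Perera, \emph{Variational methods for scaled functionals with applications to the Schr\"odinger-Poisson-Slater equation}, J. Math. Pures Appl. (2026), 103885.

\bibitem{Modica} L. Modica, \emph{A gradient bound and a Liouville theorem for nonlinear Poisson equations}, Comm. Pure Appl. Math. 38 (1985), 679--684.

\bibitem{Ruiz} D. Ruiz, \emph{The Schr\"odinger-Poisson equation under the effect of a nonlinear local term}, J. Funct. Anal. 237 (2006), 655--674.

\bibitem{RV} D. Ruiz and G. Vaira, \emph{Cluster solutions for the Schr\"odinger-Poisson-Slater problem around a local minimum of the potential}, Rev. Mat. Iberoam. 27 (2011), 253--271; arXiv:0904.4105.

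\bibitem{Sandier} E. Sandier, \emph{Lower bounds for the energy of unit vector fields and applications}, J. Funct. Anal. 152 (1998), 379--403.

\bibitem{Slater} J. C. Slater, \emph{A simplification of the Hartree-Fock method}, Phys. Rev. 81 (1951), 385--390.

\bibitem{ZZ} L. Zhao and F. Zhao, \emph{On the existence of solutions for the Schr\"odinger-Poisson equations}, J. Math. Anal. Appl. 346 (2008), 155--169.

\end{thebibliography}

\end{document}
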